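\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title[Weighted trees and Nagata dimension zero]{A short proof of the sharp tree approximation theorem in Nagata dimension zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Nagata dimension, weighted tree, ultrametric space, Steiner point removal}
\subjclass[2020]{Primary 30L05; Secondary 54F45 and 05C05}

\begin{abstract}
We give a short proof of a theorem of Basso and Sidler: every metric space of Nagata dimension zero with constant \(c\) has a dense subset that is \(8c\)-bilipschitz equivalent to a weighted tree, and \(8\) cannot be lowered for \(c=1\). The main simplification is in the lower bound, which goes back to Chan, Xia, Konjevod and Richa. We obtain it by deleting the long edges of a tree and looking at a closest pair of points that become disconnected. The argument also improves Basso and Sidler's estimate for the size of the examples.
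\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the theorem}
This note is about replacing a metric space by a tree without adding any points. By a \emph{weighted tree} we mean the vertex set of a possibly infinite tree with positive edge weights, equipped with the path metric. Our aim is a simple and self-contained proof of both assertions of the following result.

\begin{theorem}[Basso and Sidler {\cite[Theorem 1.1]{BS}}]\label{thm:main}
Let \(X\) be a metric space of Nagata dimension zero with constant \(c\). Then some dense subset of \(X\) is \(8c\)-bilipschitz equivalent to a weighted tree. For \(c=1\), the statement becomes false if \(8\) is replaced by any smaller number.
\end{theorem}

Here, two metric spaces are \emph{\(K\)-bilipschitz equivalent} if there are a bijection \(f\) between them and a number \(s>0\) with \(s\,d(x,y)\le d(f(x),f(y))\le Ks\,d(x,y)\) for all \(x\), \(y\). The hypothesis on \(X\) goes back to Assouad \cite{As}.

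\begin{definition}\label{def:nagata}
We say that \(X\) has \emph{Nagata dimension zero with constant \(c\)} if, for each \(s>0\), it can be covered by sets of diameter at most \(cs\), any two of which are at distance greater than \(s\).
\end{definition}

The \(p\)-adic integers show that the passage to a dense subset is necessary \cite[Example 3.1]{BS}. For finite subsets of trees, the constant \(8\) was obtained earlier by Gupta \cite{Gu}, and a simpler proof of his result is due to Filtser, Krauthgamer and Trabelsi \cite{FKT}. Applications of Theorem~\ref{thm:main} to embeddings and Lipschitz extensions can be found in \cite{BS}.

\subsection{Sharpness of the constant}
The second assertion of Theorem~\ref{thm:main} is the harder one. Let \(X_n\coloneqq\{0,1\}^n\) with the metric
\[
d(x,y)\coloneqq\max\{i : x_i\neq y_i\}\qquad(x\neq y).
\]
Up to a factor of \(2\), this is the set of leaves of the full binary tree of height \(n\). Chan, Xia, Konjevod and Richa \cite{CXKR} discovered that the least distortion of \(X_n\) onto a weighted tree tends to \(8\). We prove their lower bound in the following form.

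\begin{theorem}\label{thm:lower}
Let \(m\ge1\) and \(n\ge 4^m\) be integers. If \(X_n\) is \(K\)-bilipschitz equivalent to a weighted tree, then \(K>8-88/m\).
\end{theorem}

In particular, a given distortion \(K\in[1,8)\) is forced by some \(X_n\) with \(n\le\exp(132/(8-K))\); see Remark~\ref{rem:size}. The corresponding bound in \cite[(1.1)]{BS} is \(\exp(8000/(8-K)^2)\).

\subsection{Comparison with earlier proofs}
We know of two earlier proofs of the lower bound. The one in \cite{CXKR} passes through minors of the binary tree and, as we recall it, ends with a recursion for the length of a longest path from the root. The one in \cite[Section 4]{BS} roots the approximating tree and studies two quantities: a radius \(\operatorname{rad}(s)\), and a set \(\operatorname{Conn}(s)\) recording which balls consist of descendants of a given vertex. Estimates for the two are improved alternately along a sequence of parameters. Each step splits into cases according to the position of two points relative to the root, and the upper bound is used to start the induction.

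From this earlier work we take the spaces \(X_n\), the idea of tracking a radius, and the shape of two estimates. A radius is at least one long edge plus a smaller radius, and a suitable pair of points is separated by two long edges plus two radii (compare Lemma 4.4 and the proof of Claim 4.5 in \cite{BS}).

What is new is the way these estimates are obtained. We delete all edges of length at least \(k\) and let \(t\) be the least distance between two points that become disconnected. By minimality, no open ball of radius \(t\) is cut. We also measure the radius of a ball from an arbitrary vertex, which need not belong to the ball. Both estimates then hold at once, for the same \(t\) and in any tree (Lemma~\ref{lem:cut}). Minors, roots, the sets \(\operatorname{Conn}(s)\) and the alternating induction are not needed, and neither is the upper bound.

For the upper bound we claim only a shorter presentation. The tree is that of \cite{BS}, with all representatives chosen by a single well-order. This replaces the recursive gluing of rooted trees and the passage to their union. Choosing representatives by a fixed order is a familiar device; for finite ultrametric spaces it is used by Bhore, Filtser, Khodabandeh and T\'oth \cite[Section 6]{BFKT}.

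\section{Preliminaries}

\subsection{Metric notions}
We write \(U(x,s)\coloneqq\{y : d(x,y)<s\}\) for open balls. A metric is an \emph{ultrametric} if \(d(x,z)\le\max\{d(x,y),d(y,z)\}\) for all \(x\), \(y\), \(z\). In that case the closed balls of radius \(s\) form a covering as in Definition~\ref{def:nagata}, with \(c=1\). Each \(X_n\) is an ultrametric space.

\subsection{Weighted trees}
Let \(T\) be a tree with positive edge weights, and let \(d_T(x,y)\) be the total weight of the path from \(x\) to \(y\). By transporting the tree along the bijection and rescaling its weights, we see that \(X\) is \(K\)-bilipschitz equivalent to a weighted tree if and only if there is such a \(T\) with vertex set \(X\) and
\begin{equation}\label{eq:bilip}
d(x,y)\le d_T(x,y)\le K\,d(x,y)\qquad\text{for all }x,y\in X.
\end{equation}

Let \(P\) and \(Q\) be disjoint subtrees of \(T\). A path from \(P\) to \(Q\) with the fewest edges is called their \emph{bridge}. It meets \(P\cup Q\) only in its endpoints \(g\in P\) and \(h\in Q\). So a path in \(P\) ending at \(g\), followed by the bridge and by a path in \(Q\) starting at \(h\), repeats no vertex. Hence
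\begin{equation}\label{eq:bridge}
d_T(x,y)=d_T(x,g)+d_T(g,h)+d_T(h,y)\qquad\text{for all }x\in P,\ y\in Q.
\end{equation}

\section{Constructing the tree from a well-order}

In this section we establish the upper bound.

\begin{proof}[Proof of Theorem~\ref{thm:main}, first assertion]
Fix a well-order on \(X\). For \(x\in X\) and \(i\in\Z\), let \(C_i(x)\) be the set of points that can be reached from \(x\) by finitely many steps of length at most \(2^i\). For each \(i\) these sets partition \(X\), and \(C_i(x)\subset C_{i+1}(x)\). Such a step cannot leave a member of the covering from Definition~\ref{def:nagata} with \(s=2^i\), so \(\diam C_i(x)\le c2^i\). Put
\[
p_i(x)\coloneqq\min C_i(x),\qquad Z\coloneqq\{p_i(x) : x\in X,\ i\in\Z\}.
\]
The set \(Z\) is dense, because \(d(x,p_i(x))\le c2^i\). Moreover, \(p_i(x)\) is non-increasing in \(i\), and \(p_j(p_i(x))=p_j(x)\) for \(j\ge i\).

Let \(z\in Z\). As \(z\) is the least element of some \(C_j(z)\), we have \(p_i(z)=z\) for all \(i\le j\). If the sequence \((p_i(z))_{i\in\Z}\) is not constant, join \(z\) to its first term different from \(z\). Call the resulting graph on \(Z\) \(T\), and weight its edges by \(d\). Every vertex has at most one smaller neighbor, whereas the largest vertex of a cycle would have two. Thus \(T\) is acyclic.

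The points \(w=p_{i-1}(z)\) and \(p_i(z)\) are equal or adjacent, since \(p_{i-1}(w)=w\) and \(p_i(w)=p_i(z)\). Both lie in \(C_i(z)\). Therefore \(z\) is connected to \(p_i(z)\) by a path of weight at most \(\sum_{j\le i}c2^j=c2^{i+1}\).

Given distinct \(z,z'\in Z\), choose \(i\) with \(2^{i-1}<d(z,z')\le2^i\). Then \(p_i(z)=p_i(z')\). It follows that \(T\) is a tree and that
\[
d(z,z')\le d_T(z,z')\le 2\cdot c2^{i+1}\le 8c\,d(z,z').\qedhere
\]
\end{proof}

\section{The lower bound for leaves of binary trees}

We now turn to Theorem~\ref{thm:lower}. Throughout this section, \(T\) is a tree on \(X_n\) with positive weights that satisfies \eqref{eq:bilip}. For \(k\in\{1,\dots,n+1\}\), define
\[
r(k)\coloneqq\min_{u,x\in X_n}\ \max_{y\in U(x,k)}d_T(u,y),
\]
where balls are taken with respect to \(d\). Thus, \emph{for every vertex \(u\), every open ball of radius \(k\) contains a point \(y\) with \(d_T(u,y)\ge r(k)\)}. Taking \(u=x\) gives \(0\le r(k)\le K(k-1)\).

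\begin{lemma}\label{lem:cut}
For every \(k\in\{1,\dots,n\}\) there is \(t\in\{1,\dots,k\}\) such that
\begin{enumerate}
\item[(a)] \(r(k+1)\ge k+r(t)\);
\item[(b)] if \(t<k\), then \(Kt\ge 2k+2r(t)\).
\end{enumerate}
\end{lemma}

\begin{proof}
Call an edge \(\{v,w\}\) of \(T\) \emph{long} if \(d(v,w)\ge k\). By \eqref{eq:bilip}, its weight is then at least \(k\). Delete the long edges and call the remaining components \emph{pieces}. As \(d\) is an ultrametric, two points of the same piece are at distance less than \(k\). Put
\[
t\coloneqq\min\{d(x,y) : x\text{ and }y\text{ lie in different pieces}\}.
\]
Since \(X_n\) has points at distance \(k\), we get \(1\le t\le k\). By minimality, each ball \(U(x,t)\) is contained in the piece of \(x\).

(a) Let \(u,z\in X_n\). The point \(z\) and the point obtained by changing its \(k\)-th coordinate are at distance \(k\), so they lie in different pieces. One of them, say \(x\), is therefore not in the piece of \(u\). The bridge from the piece of \(u\) to that of \(x\) contains a long edge. Let \(h\) be its last vertex, and choose \(y\in U(x,t)\) with \(d_T(h,y)\ge r(t)\). Then \(y\in U(z,k+1)\), and \(d_T(u,y)\ge k+r(t)\) by \eqref{eq:bridge}.

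(b) Take \(x\), \(y\) in different pieces \(P\), \(Q\) with \(d(x,y)=t<k\). By the ultrametric inequality, any two points of \(P\cup Q\) are at distance less than \(k\), so no long edge joins \(P\) to \(Q\). Hence their bridge, with endpoints \(g\in P\) and \(h\in Q\), contains at least two long edges. Choose \(x'\in U(x,t)\subset P\) with \(d_T(g,x')\ge r(t)\), and \(y'\in U(y,t)\subset Q\) with \(d_T(h,y')\ge r(t)\). Then \(d(x',y')\le t\), and \eqref{eq:bilip} and \eqref{eq:bridge} give
\[
Kt\ge d_T(x',y')\ge r(t)+2k+r(t).\qedhere
\]
\end{proof}

It remains to observe that for \(K<8\) the lemma forces the bounded ratio \(r(k)/k\) to keep growing.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We may assume that \(K<8\). Put \(\delta\coloneqq1-K^2/64>0\) and \(\rho(k)\coloneqq r(k)/k\), so that \(0\le\rho(k)<8\). For \(k\) and \(t\) as in Lemma~\ref{lem:cut}, we claim that
\begin{equation}\label{eq:claim}
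4t\ge k+1\qquad\text{and}\qquad\rho(t)\Bigl(1-\frac tk\Bigr)\le\frac{K^2}{64}.
\end{equation}
This is clear if \(t=k\). Otherwise (b) reads \(\rho(t)+k/t\le K/2<4\). This gives \(4t>k\) and, by two applications of \(4ab\le(a+b)^2\),
\[
\rho(t)\Bigl(1-\frac tk\Bigr)\le\frac14\,\rho(t)\,\frac kt\le\frac1{16}\Bigl(\rho(t)+\frac kt\Bigr)^2\le\frac{K^2}{64}.
\]

By (a) and \eqref{eq:claim}, we have \(r(k+1)/k\ge1+\rho(t)\,t/k\ge\rho(t)+\delta\). Since \(r(k+1)\le8k\), it follows that
\begin{equation}\label{eq:gain}
\rho(k+1)=\frac{r(k+1)}{k}-\frac{r(k+1)}{k(k+1)}\ge\rho(t)+\delta-\frac8{k+1}.
\end{equation}
For \(0\le j\le m\), let \(\mu_j\coloneqq\min\{\rho(\ell) : 4^j\le\ell\le n+1\}\). If \(j\ge1\) and \(k+1\ge4^j\), then \(t\ge4^{j-1}\) by \eqref{eq:claim}. So \eqref{eq:gain} yields \(\mu_j\ge\mu_{j-1}+\delta-8\cdot4^{-j}\). Summing over \(j\), we obtain
\[
8>\mu_m\ge m\delta-\frac83.
\]
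Thus \(1-K/8\le\delta<11/m\), that is, \(K>8-88/m\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, second assertion]
Each \(X_n\) has Nagata dimension zero with constant \(1\) and, being finite, has no proper dense subset. Given \(K<8\), Theorem~\ref{thm:lower} shows that for large \(n\) it is not \(K\)-bilipschitz equivalent to any weighted tree.
\end{proof}

\begin{remark}\label{rem:size}
For \(K\in[1,8)\) one can take \(n=4^m\) with \(m=\lceil88/(8-K)\rceil\le95/(8-K)\). As \(95\log4<132\), this gives the bound \(n\le\exp(132/(8-K))\) from the introduction.
\end{remark}

\begin{remark}
With infima in place of minima, the argument applies equally to the space \(X_\infty\) of finitely supported \(0\)--\(1\) sequences, whose metric is given by the same formula. If \(K<8\), it yields \(m\delta<11\) for every \(m\), which is impossible. So the single discrete ultrametric space \(X_\infty\) already requires the factor \(8\).
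\end{remark}

\end{document}
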